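\documentclass[preprint,1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\UU{\mathbb{U}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cP{\mathscr{P}}
\def\dint{\textup{d}}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{A short proof of the Mecke-type formula for\\ STIT tessellation processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mecke-type formula of Nagel, Nguyen, Th\"ale and Wei\ss{} for the maximal polytopes of a STIT tessellation process in $\RR^d$ is given a short proof, in its original generality. After restriction to a window, both sides are written as sums over the cells of the process. The two sums agree term by term, because the density of an exponential lifetime is its rate times its survival function.
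\end{abstract}

\maketitle

\section{Introduction}

Many models of stochastic geometry are produced by a random dynamics, and questions about their geometry then turn into questions about events in space and time. Among random tessellations, a standard example is the STIT tessellation process of Nagel and Wei\ss{} \cite{NW}, in which each cell waits for an exponential time and is then cut in two by a random hyperplane. The facets created by these cuts are called maximal polytopes. They were studied with martingale methods in \cite{ST}. The genealogy of the cells is the subject of \cite{MN}, and versions with interacting cells were treated in \cite{GST}.

For a Poisson process, expected sums over the points are evaluated by the Mecke formula. Nagel, Nguyen, Th\"ale and Wei\ss{} \cite[Theorem 3.1]{NNTW} found a counterpart for maximal polytopes. It describes jointly such a polytope, the cell it divides and everything that happens in this cell afterwards. From it they derived Markov properties of typical maximal polytopes and the law of the number of internal vertices of a typical maximal segment. Their proof rests on the global construction from \cite{MNW}, which uses a Poisson process whose points are marked with priorities and with further Poisson processes. Recently, Hug and Th\"ale \cite{HT} gave two proofs of a spherical analogue. One follows the Poisson approach, and a more direct one uses the explicit path distribution of the whole tessellation.

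The purpose of this note is to prove the Euclidean formula by looking at one cell at a time. Its left-hand side receives a contribution from each cell at the moment of division, while its right-hand side receives one continuously during the life of the cell. A one-line calculation shows that the two contributions have the same mean. In the whole space there is no first cell from which the others could be labelled, but this is no obstacle: the formula only looks inside the divided cell, and every cell lies in the interior of some window.

\medskip

Section \ref{sec:Preliminaries} fixes the notation and defines the local and the global STIT tessellation process. The formula is stated in Section \ref{sec:Results}, where we also compare the argument with earlier ones and indicate the origin of its ideas. Section \ref{sec:Proofs} contains the proof.

\section{Preliminaries}\label{sec:Preliminaries}

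\subsection{Notation}

Let $d\geq 1$. We write $\cP_k$ for the space of $k$-dimensional compact convex polytopes in $\RR^d$, with the Borel $\sigma$-field of the Hausdorff metric, and call the elements of $\cP_d$ cells. The interior and the boundary of a set $B$ are $\inte B$ and $\partial B$. Equality in distribution is denoted by $\stackrel{D}{=}$.

Let $\cN$ be the space of locally finite counting measures on $\cP_{d-1}\times(0,\infty)$ with its usual $\sigma$-field. Simple counting measures are identified with their supports. For $m\in\cN$, $t\geq0$ and $z\in\cP_d$, the time shift and the restriction of $m$ are
\begin{align*}
m_{(+t)}&:=\{(p,s+t):(p,s)\in m\}\,,\\
m\wedge z&:=\{(p\cap z,s):(p,s)\in m,\ p\cap\inte z\neq\emptyset\}\,.
\end{align*}
As in \cite{NNTW}, the standard measurability of shifting, restricting and splitting is used without comment.

\subsection{The hyperplane measure $\Lambda$}

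Let $\cH$ be the space of hyperplanes in $\RR^d$ and put $[B]:=\{h\in\cH:h\cap B\neq\emptyset\}$. We fix a locally finite, translation invariant measure $\Lambda\neq 0$ on $\cH$, and assume that no line is parallel to all hyperplanes in its support. For each cell $z$ we have $0<\Lambda([z])<\infty$, so that
$$
\Lambda_z:=\frac{\Lambda(\,\cdot\,\cap[z])}{\Lambda([z])}
$$
is a probability measure. By translation invariance, $\Lambda_z$-almost every $h$ meets $\inte z$ and misses the origin, and the exceptional hyperplanes are ignored from now on. The closed half-spaces bounded by $h$ are $h^+$ and $h^-$, the latter containing the origin.

\subsection{The local STIT tessellation process}

A tessellation of $\RR^d$, or of a window $W\in\cP_d$, is a locally finite collection of cells with disjoint interiors whose union is $\RR^d$, or $W$. The restriction of a tessellation $y$ to $W$ is $y\wedge W:=\{z\cap W:z\in y,\ \dim(z\cap W)=d\}$.

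The local STIT tessellation process starts from the single cell $W$. Each cell $z$ lives for an exponential time with parameter $\Lambda([z])$ and is then divided by an independent hyperplane with law $\Lambda_z$. The two daughter cells continue independently by the same rule.

To write this down, let $\UU$ be the countable set of finite words in the letters $+$ and $-$, including the empty word $\varnothing$, and let $\xi_u$, $u\in\UU$, be independent and uniform on $[0,1]$. Every probability kernel into a Borel space can be realised as a measurable function of its argument and of one uniform variable \cite[Lemma 3.22]{Kal}. Hence there is a measurable map $f$ such that $f(z,\xi_u)$ has law $\Lambda_z\otimes{\rm Exp}(\Lambda([z]))$ for every cell $z$. Put $Z_\varnothing:=W$, $\beta_\varnothing:=0$ and, recursively,
\begin{equation}\label{eq:recursion}
(H_u,\tau_u):=f(Z_u,\xi_u)\,,\qquad Z_{u\pm}:=Z_u\cap H_u^\pm\,,\qquad \beta_{u\pm}:=\sigma_u:=\beta_u+\tau_u\,.
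\end{equation}
Thus $Z_u$ is born at time $\beta_u$ and is divided at time $\sigma_u$ by the maximal polytope $P_u:=Z_u\cap H_u$. The local process $\underline Y^W=(Y^W_t)_{t>0}$ and its process of birth time marked maximal polytopes are
\begin{equation}\label{eq:local}
Y^W_t:=\{Z_u:\beta_u\leq t<\sigma_u\}\,,\qquad M^W:=\{(P_u,\sigma_u):u\in\UU\}\,.
\end{equation}
By lack of memory, this is the jump process of \cite[Section 2.4]{NNTW}, in which each present cell $z$ is split by $h\in[z]$ at rate $\Lambda(\dint h)$. It does not explode, since a state with $n$ cells is left at rate at most $n\Lambda([W])$.

\subsection{The global STIT tessellation process}

The global STIT tessellation process $\underline Y=(Y_t)_{t>0}$ takes values in the tessellations of $\RR^d$. It is defined by the requirement that, for every $W\in\cP_d$, the restriction $\underline Y\wedge W:=(Y_t\wedge W)_{t>0}$ is a local STIT tessellation process in $W$, taken as usual with right-continuous, piecewise constant paths. Such a process exists by the consistency of the local processes \cite{NW}; see also \cite[Section 2.5]{NNTW}.

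Let $M$ be the point process of all pairs $(p,s)=(z\cap h,s)$ such that a cell $z$ is divided by a hyperplane $h$ at time $s$, and denote this cell by $z(p,s)$. The division is visible in $W$ precisely if $p$ meets $\inte W$, and it then creates the polytope $p\cap W$. So $M\wedge W$ is the maximal polytope process of $\underline Y\wedge W$, and the definition of $\underline Y$ says that
\begin{equation}\label{eq:consistency}
(\underline Y\wedge W,\,M\wedge W)\stackrel{D}{=}(\underline Y^W,M^W)\qquad\text{for all }W\in\cP_d\,.
\end{equation}
No other property of the global process will be used.

\section{Results}\label{sec:Results}

\subsection{The Mecke-type formula}

The following is \cite[Theorem 3.1]{NNTW}. The only change is notational: we display the birth time $s$ of the new polytope $z\cap h$ in the first argument of $g$.

\begin{theorem}\label{thm:Mecke}
Let $(Y_t)_{t>0}$ be the global STIT tessellation process driven by $\Lambda$, let $M$ be its process of birth time marked maximal polytopes, and let $M^{(1)},M^{(2)}$ be independent copies of $M$. For a measurable function $g:\cN\times\cP_d\times\cP_{d-1}\times(0,\infty)\to[0,\infty]$ put
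\begin{equation}\label{eq:G}
\begin{split}
G(z,h,s):=\EE\, g\Big(&\{(z\cap h,s)\}\cup\big(M^{(1)}_{(+s)}\wedge(z\cap h^+)\big)\\
&\qquad\cup\big(M^{(2)}_{(+s)}\wedge(z\cap h^-)\big),\,z,\,z\cap h,\,s\Big)\,.
\end{split}
\end{equation}
Then
\begin{equation}\label{eq:Mecke}
\begin{split}
&\EE\sum_{(p,s)\in M}g\big(M\wedge z(p,s),z(p,s),p,s\big)\\
&\qquad=\int_0^\infty\EE\sum_{z\in Y_s}\Lambda([z])\int G(z,h,s)\,\Lambda_z(\dint h)\,\dint s\,.
\end{split}
\end{equation}
\end{theorem}

\subsection{Comparison with earlier arguments}

In \cite{NNTW}, the Poisson construction of \cite{MNW} is set up and identified with $\underline Y$ through \eqref{eq:consistency}. The classical Mecke formula \cite[Theorem 4.1]{LP} is then applied once to the outer Poisson process, twice to the inner ones, and once more in reverse. In between, one has to follow the effect of an inserted point on the entire construction. The proof below works with \eqref{eq:consistency} itself and involves no Poisson process.

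The more direct of the two proofs on the sphere \cite[Section 7]{HT} starts from the law of the path of the whole tessellation. This is a series, over the number of jumps, of iterated integrals over the ordered jump times, the divided cells and the dividing hyperspheres. We use only the law \eqref{eq:density} of the division of a single cell. The divisions of different cells are never put in chronological order, and the other cells do not enter the calculation.

For functions that depend only on the past of a division, and on a finite time horizon, a related identity is contained in \cite[Theorem 3.1]{GST}. That result is not used here, and neither are martingales or stopping times.

The devices that we do use are known. Cells of a STIT tessellation are labelled by a binary tree in \cite{MN}, and passing from windows to the whole space by consistency is common practice, see for instance \cite{ST}. Summing over the labels of a tree and integrating out one exponential lifetime is a standard technique for branching processes; compare the whole-tree many-to-one formula in \cite[Proposition 3.5]{BDMT}. Closest in method is the compensation formula of Wu and Xu \cite{WX} for the reproduction events of a branching L\'evy process, which has a constant branching rate and one initial particle. The contribution of this note is the observation that this technique, applied to the cells in the interior of a window, gives all of Theorem \ref{thm:Mecke}.

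\section{Proofs}\label{sec:Proofs}

\subsection{Essential ingredients}

We fix $W\in\cP_d$ and $u\in\UU$ and read off three facts from the definitions.

\paragraph{\bf The division of a cell}
The pair $(Z_u,\beta_u)$ is a function of those $\xi_v$ for which $v$ is a proper prefix of $u$, so it is independent of $\xi_u$. Given $(Z_u,\beta_u)=(z,b)$, the pair $(H_u,\sigma_u)$ therefore has the law
\begin{equation}\label{eq:density}
{\bf 1}\{h\in[z],\,s>b\}\,e^{-\Lambda([z])(s-b)}\,\Lambda(\dint h)\,\dint s\,.
\end{equation}
Here the factor $\Lambda([z])$ of the exponential density has cancelled the normalisation of $\Lambda_z$. The remaining exponential is the conditional probability that $\sigma_u>s$.

\paragraph{\bf The future of a cell}
If $v$ begins with $u$, then $P_v$ lies in $Z_u$ and meets $\inte Z_v\subset\inte Z_u$. Otherwise, let $w$ be the longest common prefix of $u$ and $v$. Then $H_w$ weakly separates $P_v$ from $Z_u$, so $P_v$ misses $\inte Z_u$. In particular, the polytopes $P_v$ are distinct, and
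$$
M^W\wedge Z_u=\{(P_u,\sigma_u)\}\cup D_+\cup D_-\,,\quad D_\pm:=\{(P_v,\sigma_v):v\text{ begins with }u\pm\}\,.
$$
The set $D_\pm$ arises by running \eqref{eq:recursion} from the cell $Z_{u\pm}$ at time $\sigma_u$, with the variables $\xi_v$ for which $v$ begins with $u\pm$. These two families of variables are independent of each other and of $(Z_u,\beta_u,H_u,\sigma_u)$. Given that this quadruple equals $(z,b,h,s)$, the sets $D_\pm$ are thus independent and distributed as $(M^{z\cap h^\pm})_{(+s)}$. By \eqref{eq:consistency}, this is the distribution of $M_{(+s)}\wedge(z\cap h^\pm)$. Comparing with \eqref{eq:G}, we get
\begin{equation}\label{eq:future}
\EE\big[g(M^W\wedge Z_u,Z_u,P_u,\sigma_u)\,\big|\,Z_u,\beta_u,H_u,\sigma_u\big]=G(Z_u,H_u,\sigma_u)\,.
\end{equation}

\paragraph{\bf Cells in the interior of a window}
A convex set that meets $W$ but not $\partial W$ is contained in $W$. Hence, for $z\in\cP_d$ with $z\subset\inte W$ and all $t>0$,
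\begin{equation}\label{eq:interior}
z\in Y_t\quad\Longleftrightarrow\quad z\in Y_t\wedge W\,.
\end{equation}
The daughters of $z$ also lie in $\inte W$, so $z$ is divided at the same time and by the same polytope in $\underline Y$ and in $\underline Y\wedge W$. Moreover, $M\wedge z=(M\wedge W)\wedge z$.

\subsection{Proof of Theorem \ref{thm:Mecke}}

Put $\gamma(z,s):=\int_{[z]}G(z,h,s)\,\Lambda(\dint h)$, which is the summand on the right-hand side of \eqref{eq:Mecke}. Cells are bounded, so we may multiply $g$ by ${\bf 1}\{z\subset(-n,n)^d\}$ and let $n\to\infty$ by monotone convergence on both sides. It is therefore enough to treat the case where $g$, and with it $\gamma$, vanishes unless $z\subset\inte W$, for some $W\in\cP_d$.

Keep the functions $g$ and $\gamma$ fixed. By \eqref{eq:interior} and the remarks following it, neither side of \eqref{eq:Mecke} changes if $(\underline Y,M)$ is replaced by $(\underline Y\wedge W,M\wedge W)$, and hence, by \eqref{eq:consistency}, by $(\underline Y^W,M^W)$. In view of \eqref{eq:local} and Tonelli's theorem, the assertion becomes
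\begin{equation}\label{eq:sums}
\sum_{u\in\UU}\EE\,g(M^W\wedge Z_u,Z_u,P_u,\sigma_u)=\sum_{u\in\UU}\EE\int_{\beta_u}^{\sigma_u}\gamma(Z_u,s)\,\dint s\,.
\end{equation}
These sums agree term by term. Indeed, \eqref{eq:future}, \eqref{eq:density} and Tonelli's theorem give
\begin{align*}
\EE\,g(M^W\wedge Z_u,Z_u,P_u,\sigma_u)
&=\EE\,G(Z_u,H_u,\sigma_u)\\
&=\EE\int_{\beta_u}^\infty e^{-\Lambda([Z_u])(s-\beta_u)}\,\gamma(Z_u,s)\,\dint s\\
&=\EE\int_{\beta_u}^\infty \PP(\sigma_u>s\,|\,Z_u,\beta_u)\,\gamma(Z_u,s)\,\dint s\\
&=\EE\int_{\beta_u}^{\sigma_u}\gamma(Z_u,s)\,\dint s\,.
\end{align*}
This proves \eqref{eq:sums} and the theorem.\hfill$\Box$

\end{document}
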